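# Superexponential thermalization of a dilute atomic gas by timed cooling pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collisionless gas that exchanges heat only through its momenta thermalizes when cooling pulses alternate with free motion. We study theoretically how fast this can happen in a one-dimensional nonharmonic trap. With equal or random pulse spacings, the relative entropy to the target state decays exponentially in the number $n$ of pulses. We prove that timing alone removes this limit: a single sequence of spacings makes it decay faster than any exponential, from every initial temperature. The only dynamical condition is that the slowest mode of the trap be anticorrelated at some time. This holds, for example, in a weakly tilted dipole trap, however nonharmonic. In an asymmetric trap at low temperature $T_R$, we further obtain explicit leading-order spacings that leave a relative entropy $O(T_R^{[(n-1)^2+2]/3})$, whereas equal spacings leave at least of order $T_R^{n-1}$. Finally, the condition can be dropped if the pulse temperature is slightly tunable.

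## I. Introduction

Bringing a system to equilibrium quickly is a basic task of nonequilibrium thermodynamics. It becomes delicate when the reservoir acts on only some degrees of freedom. Raman sideband cooling of a dilute gas is such a case. A pulse thermalizes the momenta, the positions are unaffected, and there are no collisions to share the energy. The remaining resource is the free motion between pulses. In a harmonic trap, two pulses a quarter period apart suffice [1,2]. In a nonharmonic trap, the period depends on the amplitude and this rule fails.

Mayer *et al.* [2] treated the nonharmonic problem with a few Cs atoms in a crossed dipole trap. They applied three equally spaced pulses, selected the spacing by minimizing an entropic distance to the target state, and reached an overlap of 75%. What the best timing can achieve with longer, unequally spaced trains was left open.

The same dynamics is known in statistics as ideal Hamiltonian Monte Carlo [3], and its convergence has since been studied in detail. Optimal worst-case rates are known for equal spacings in convex potentials [4]. Chebyshev spacings improve them in multidimensional harmonic potentials [5]. Recently, accelerated decay of the relative entropy was proved for random spacings in general convex potentials [6,7], following related work on Langevin dynamics [8]. For confining potentials of this kind that are not harmonic, the best of these bounds are exponential in the number of pulses.

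Faster relaxation can be obtained by cancelling slow modes. The strong Mpemba effect does so through the initial temperature [9], and precooling protocols through the bath temperature [10]. Superexponential convergence is known for parabolic equations with a controlled potential [11]. Compound matter-wave lenses cancel successive aberrations with additional potentials [12]. None of these controls is available when the trap and the reservoir are fixed.

We show here that the pulse times are by themselves a sufficient control. Under one condition on the trap, the best asymptotic thermalization rate is infinite. This holds at any temperature and does not assume weak anharmonicity. At low temperature, we also construct trains whose order of accuracy grows quadratically with the number of pulses, while it grows only linearly for equal spacings.

The paper is organized as follows. Section II introduces the model and the optimization criterion. Section III treats the harmonic trap and the limit on equal spacings. Superexponential thermalization is established in Sect. IV, and the low-temperature trains are presented in Sect. V. The proofs are given in Appendices A–F.

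## II. Nonequilibrium quantities and optimization criterion

We set the atomic mass and $k_BT_R$ to one, where $T_R$ is the Raman temperature. The target state is

$$\rho_R(z,p)=f_R(z)\tilde f(p),\qquad f_R\propto e^{-V(z)},\qquad \tilde f\propto e^{-p^2/2}. \tag{1}$$

As in Ref. [2], a pulse leaves $z$ unchanged and redraws $p$ from $\tilde f$. The state after the $n$th pulse is therefore $(1+g_n(z))\rho_R$. Let $Z_t(z,p)$ be the position at time $t$ of a freely moving atom. A spacing $\tau_n$ followed by a pulse gives

$$g_{n+1}=P_{\tau_n}g_n,\qquad (P_\tau g)(z)=\int g(Z_\tau(z,p))\,\tilde f(p)\,dp. \tag{2}$$

Equivalently, $P_\tau=\Pi e^{\tau\mathcal L}\Pi$, where $\mathcal L=p\partial_z-V'\partial_p$ and $\Pi$ averages over $p$. Momentum reversal gives $P_{-\tau}=P_\tau$, so $P_\tau$ is self-adjoint on $L^2(f_R)$ [13]. It is strongly continuous in $\tau$, with $P_0=1$, and it is a contraction in every $L^r(f_R)$. Norms and scalar products refer to $f_R$, and $\|\cdot\|=\|\cdot\|_2$.

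We minimize the relative entropy to the target,

$$D_n=\int(1+g_n)\ln(1+g_n)\,f_R\,dz,\qquad \tfrac12\|g_n\|_1^2\le D_n\le\|g_n\|^2. \tag{3}$$

This is the static criterion of Ref. [2], that is, the entropy that remains to be produced. It also bounds the dynamical criterion of that work, since the positional relative entropy never exceeds $D_n$ during the subsequent free motion. We call thermalization *superexponential* if

$$\lim_{n\to\infty}\frac1n\ln D_n=-\infty. \tag{4}$$

A trap is called *admissible* if $V$ is real analytic and not quadratic, $V'''$ is bounded, and $V''$ has positive limits as $z\to\pm\infty$. Convexity is not required. If $V$ is mirror symmetric, we take it to be even and consider even states only. We write $\mathcal H$ for the functions of zero mean in $L^2(f_R)$, restricted to even functions in the symmetric case.

Initial states are assumed to satisfy $g_1\in L^r$ for some $r>1$. A thermal state at temperature $T_0$ has $1+g_1\propto e^{(1-T_R/T_0)V}$ and qualifies for every $T_0$.

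## III. Harmonic case and equally spaced pulses

In a harmonic trap of frequency $\omega$, the Hermite polynomial of degree $j$ is an eigenfunction of $P_\tau$ with eigenvalue $\cos^j\omega\tau$. All modes with $j\geq1$ vanish together at a quarter period.

Without such a coincidence, equal spacings cannot do better than an exponential. Let $P$ be either $P_\tau$ or its average over independent, identically distributed random spacings. Suppose that $g_m\in L^q$ for some $m$ and some $q>2$. For a thermal state with $T_0<2T_R$, this holds with $m=1$. Since $P$ is self-adjoint, for $n\ge m$,

$$\|g_{n+1}\|^2=\langle g_n,g_{n+2}\rangle\le\|g_n\|\,\|g_{n+2}\|. \tag{5}$$

The ratio $\|g_{n+1}\|/\|g_n\|$ thus never decreases. Hölder's inequality gives $\|g_n\|\le\|g_n\|_1^{\vartheta}\|g_m\|_q^{1-\vartheta}$ for some $\vartheta\in(0,1)$. Together with Eq. (3), this yields

$$\liminf_{n\to\infty}\frac1n\ln D_n>-\infty, \tag{6}$$

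unless $g_{m+1}$ is exactly zero. Optimizing the common spacing, or the law of the random spacings, can only change the value of this finite rate.

## IV. Optimal thermalization in nonharmonic traps

### A. Superexponential thermalization by timing

Many closely spaced pulses produce overdamped motion, generated by

$$A=-\partial_z^2+V'\partial_z. \tag{7}$$

This operator has simple eigenvalues $0=\mu_0<\mu_1<\dots$ and normalized eigenfunctions $e_j$. Let $e$ be the slowest mode in $\mathcal H$. It is $e_1$ for an asymmetric trap and $e_2$ for a symmetric one. Its equilibrium autocorrelation under the free motion is

$$\Gamma(\tau)=\langle e,P_\tau e\rangle. \tag{8}$$

**Theorem 1.** *Let $V$ be admissible, and suppose that $\Gamma(\tau_*)<0$ for some $\tau_*>0$. There is a sequence of spacings in $(0,\tau_*]$, depending only on $V$ and $T_R$, for which thermalization is superexponential from every initial state.*

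Since the spacings are bounded, the decay is also superexponential in the elapsed time.

The mechanism has three parts. First, anharmonicity couples all modes, so that the operators $P_\tau$ have no common invariant subspace (Appendix B). Second, this coupling and the negative value of $\Gamma$ allow us, for any finite set of slow modes, to find a train that sends some combination of them entirely into the faster modes. Third, inserting such trains at widely separated times averages slow decay rates with fast ones. The fast rates are unbounded (Appendix A), so the average can be made arbitrarily large (Appendix C).

The averaging step adapts a mechanism used by Bochi and Morris for the lower spectral radius of sets of matrices [14]. There, the required exchange of directions is obtained by perturbing the matrices. Here it has to be generated by the physical operators themselves.

### B. Traps that satisfy the condition

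We prove in Appendix D that $\Gamma$ takes a negative value for two classes of admissible traps.

(1) *Moderately nonharmonic traps.* These are the asymmetric traps with $\omega_1^2\le V''\le\omega_2^2$ and $\omega_2<3\omega_1$. The curvature may thus vary by any factor below nine, at any temperature.

(2) *Tilted traps of arbitrary anharmonicity.* These have the form $V=V_0+Fz$, where $V_0$ is even, $V_0'(z)/z\ge\omega_1^2>0$, and the force $F\neq0$ is small enough for the given $V_0$ and $T_R$.

The second class contains the axial potential of a crossed dipole trap,

$$V(z)=-\frac{U_1}{1+z^2/z_0^2}-U_2e^{-2z^2/w^2}+\frac12\omega_1^2z^2+Fz. \tag{9}$$

The harmonic term may be arbitrarily weak. Some such term is needed for the thermal state to be normalizable. The tilt can be supplied by gravity or by a field gradient.

### C. Tunable Raman temperature

Theorem 1 does not decide the case of an exactly symmetric trap with $\Gamma\ge0$. An arbitrarily small additional control covers it.

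**Theorem 2.** *Let $V$ be any admissible trap, and fix an initial state and $\tau_*>0$. There are spacings in $(0,\tau_*]$ and pulse temperatures $T_n\to T_R$ for which the relative entropy to $\rho_R$ obeys Eq. (4). All $T_n$ can be kept in any prescribed neighborhood of $T_R$.*

The proof is given in Appendix F. The protocol depends on the initial distribution but requires no measurement.

## V. Explicit pulse trains at low temperature

We now restore units and return to pulses of fixed temperature. Consider an admissible trap with a unique global minimum at $z=0$, where $V''(0)>0$ and $V'''(0)\ne0$. The potential (9) is an example for small $F\neq0$. Let $\omega_0$ be the frequency of small oscillations. The anharmonicity felt by the cold gas is

$$\alpha=\frac{k_BT_R\,V'''(0)^2}{9\,V''(0)^3}. \tag{10}$$

For each $k$, form the $k\times k$ matrix of the coefficients of $s^it^j$, $1\le i,j\le k$, in $\exp[d\,st+st(s+t)]$. Let $d_k$ be the largest real zero of its determinant. The first three determinants are proportional to $d$, $d^3-2$ and $d^6-8d^3-12$, so that

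$$d_1=0,\qquad d_2=2^{1/3},\qquad d_3=(4+2\sqrt7)^{1/3}. \tag{11}$$

**Theorem 3.** *Fix $n\ge2$ and a thermal initial state with a fixed ratio $T_0/T_R\ne1$, and let $T_R\to0$. There are spacings*

$$\omega_0\tau_1=\frac\pi2,\qquad \omega_0\tau_{k+1}=\frac\pi2-[d_k+o(1)]\,\alpha^{1/3},\quad 1\le k\le n-2, \tag{12}$$

*for which*

$$D_n=O\!\left(\alpha^{[(n-1)^2+2]/3}\right). \tag{13}$$

*By contrast, every equally spaced train with $\omega_0\tau\le\pi$ has $D_n\ge c\,\alpha^{n-1}$, with $c>0$ independent of $\tau$ and $T_R$.*

The resulting powers of $\alpha$ are as follows.

| Number of pulses | 2 | 3 | 4 | 5 | 8 |
|---|---|---|---|---|---|
| Equal spacings, at most | 1 | 2 | 3 | 4 | 7 |
| Spacings (12), at least | 1 | 2 | 11/3 | 6 | 17 |

The gain starts with the fourth pulse. Each new spacing moves the leading deviation up by one polynomial degree, and higher degrees are damped by higher powers of $\alpha$. The $o(1)$ terms in Eq. (12) are essential, because they cancel the lower degrees. They are determined by a finite system of equations (Appendix E).

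## VI. Conclusion

We have shown that the exponential relaxation produced by equally or randomly spaced cooling pulses is a property of those schedules and not of the nonideal reservoir. Whenever the slowest mode of an admissible trap can be anticorrelated, timing alone gives an infinite asymptotic rate. At low temperature, the gain appears after four pulses, and the order of accuracy grows quadratically with the length of the train.

The results concern ideal pulses and exact timing in one dimension. Theorems 1 and 2 are existence statements without an explicit rate, so they do not replace the finite-time, dimension-independent bounds of Refs. [4–7]. The constants in Theorem 3 depend on $n$, and we have not shown that its exponent is optimal. Whether timing alone suffices in every symmetric trap also remains open.

## Appendix A: Smoothing by a short spacing

Throughout the appendices, $C$ and $c$ denote positive constants. We show that, for every sufficiently small $\sigma>0$, the operator $P_\sigma$ is compact and improves integrability.

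Let $(\bar z,\bar p)$ be the point reached from $(z,p)$ after a time $\sigma$. Since $V''$ is bounded, $b=\partial\bar z/\partial p$ lies in $[\sigma/2,2\sigma]$ for small $\sigma$. The map $p\mapsto\bar z$ is then invertible. By energy conservation, the kernel of $P_\sigma$ with respect to $f_R$ is

$$k(z,\bar z)=\frac{\tilde f(p)}{b\,f_R(\bar z)}=\frac{\tilde f(\bar p)}{b\,f_R(z)}. \tag{A1}$$

In particular, $0<k\le Ce^{Cz^2}$. Moreover,

$$\bar p=p-\sigma V'(z)+O\big(\sigma^2(1+|z|+|p|)\big),\qquad |V'(z)|\ge c|z|-C.$$

For small fixed $\sigma$, this implies $p^2+\bar p^2\ge cz^2-C$, with new constants. Hence, for $q>2$ close to 2,

$$\iint k^q f_R(z)f_R(\bar z)\,dz\,d\bar z=\iint \tilde f(p)\tilde f(\bar p)\,\frac{k^{q-2}}{b}\,dz\,dp<\infty. \tag{A2}$$

Thus $P_\sigma$ is Hilbert–Schmidt and maps $L^2$ boundedly to $L^q$. Since $k>0$, Jensen's inequality is strict for nonconstant functions. With compactness, this gives $\|P_\sigma\|<1$ on $\mathcal H$.

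Riesz–Thorin interpolation with the bound on $L^1$ shows that $P_\sigma$ maps $L^r$ to $L^s$ for $1<r\le2$, where

$$1-1/s=2(1-1/q)(1-1/r).$$

The factor $2(1-1/q)$ exceeds one. Every initial state therefore enters $L^2$ after finitely many spacings $\sigma$, whatever spacings occur in between. From now on we fix such a $\sigma\le\tau_*$.

## Appendix B: Absence of invariant subspaces

We prove that a closed subspace $S\subset\mathcal H$ that is invariant under all $P_\tau$, $0<\tau\le\tau_*$, is either $\{0\}$ or $\mathcal H$.

*1. Short-time expansion.* The operator $A$ is essentially self-adjoint on $C_c^\infty$ [15]. It is unitarily equivalent to $-\partial_z^2+V'^2/4-V''/2$, whose potential tends to infinity. Its spectrum is therefore discrete and simple.

For test functions of $z$, we have $\mathcal L^2\chi=(p^2-1)\chi''-A\chi$ and $(A\chi)'=(A+V'')\chi'$. Integration by parts gives

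$$\langle\mathcal L^2\chi,\mathcal L^2\psi\rangle_{\rho_R}=2\langle\chi'',\psi''\rangle+\langle A\chi,A\psi\rangle=3\langle A\chi,A\psi\rangle-2\langle\chi',V''\psi'\rangle. \tag{B1}$$

By closure, the domain of $A$ lies in that of $\mathcal L^2$, and Eq. (B1) extends to it. On this domain, $P_\tau\chi=\chi-\tau^2A\chi/2+o(\tau^2)$ (see also Ref. [16]). Chernoff's product formula [17] then gives the strong limit

$$\big(P_{\sqrt{2t/m}}\big)^m\to e^{-tA}\qquad(m\to\infty). \tag{B2}$$

Consequently, $S$ and its orthogonal complement in $\mathcal H$ are spanned by complementary sets of the $e_j$.

Take $e_i\in S$ and $e_j\in\mathcal H$ orthogonal to $S$. The function $\langle e_i,P_\tau e_j\rangle$ vanishes for small $\tau$. Its fourth derivative at zero is given by Eq. (B1), so that

$$\langle e_i',V''e_j'\rangle=0. \tag{B3}$$

*2. Passing to derivatives.* The functions $u_j=e_j'/\sqrt{\mu_j}$, $j\ge1$, are orthonormal eigenfunctions of $A+V''$. They are complete in $L^2(f_R)$. Indeed, a function $u$ orthogonal to all of them is orthogonal to $\chi'$ for every $\chi\in C_c^\infty$. Then $uf_R$ is constant, which forces $u=0$.

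Let $\mathcal K$ be $L^2(f_R)$ in the asymmetric case and its odd subspace in the symmetric case. Let $Q$ be the orthogonal projection in $\mathcal K$ onto the closed span of the $u_j$ with $e_j\in S$. It commutes with $A+V''$. By Eq. (B3), it commutes with multiplication by $\phi=V''$, and hence with $A$.

In particular, $Q$ preserves the form domain of $A$. So does multiplication by $\phi$, since $\phi$ and $\phi'$ are bounded. On that domain,

$$\langle(\phi^2\chi)',\psi'\rangle-2\langle(\phi\chi)',(\phi\psi)'\rangle+\langle\chi',(\phi^2\psi)'\rangle=-2\langle\phi'^2\chi,\psi\rangle. \tag{B4}$$

The left side vanishes when $Q\chi=\chi$ and $Q\psi=0$. Thus $Q$ commutes with $\phi'^2$, and therefore with every bounded Borel function of the pair $(\phi,\phi'^2)$.

*3. Separating points.* The analytic function $\phi$ is not constant, so the line splits into countably many intervals of strict monotonicity. For two distinct intervals, the equation $\phi(y)=\phi(z)$ defines an analytic map $y(z)$ wherever it has a solution. The further condition $\phi'(y)^2=\phi'(z)^2$ means $y'(z)^2=1$. Either this holds on a countable set, or $y=\pm z+\text{const}$. In the latter case, analyticity makes this map a global symmetry of $\phi$.

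A nonconstant function with limits at infinity is not periodic. So $\phi$ has no translation symmetry and at most one mirror symmetry, which we center at zero. Outside a countable set, the pair $(\phi,\phi'^2)$ thus determines $z$ if $\phi$ has no symmetry, and $|z|$ otherwise. Since injective Borel maps have Borel inverses, $Q$ commutes with all bounded multiplications in the first case, and with all even ones in the second.

*4. Conclusion.* Suppose first that $V$ is asymmetric. The kernel of $A$ consists of the constants, so $Q1$ is $0$ or $1$. Replacing $Q$ by $1-Q$ if necessary, we take $Q1=1$.

If $\phi$ has no symmetry, then $Q\chi=\chi Q1=\chi$ for all bounded $\chi$, and $Q=1$.

If $\phi$ is even, then $V'$ is an odd function plus a constant $F\ne0$. The range of $Q$ contains every even $\chi\in C_c^\infty$, and hence also $A\chi$. But $A\chi$ is an even test function plus $F\chi'$, so the range contains $\chi'$. Every odd test function has this form, and again $Q=1$.

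Suppose finally that $V$ is even. Then $e_1\in\mathcal K$ is a simple eigenfunction of $A$ and vanishes only at zero. Thus $Qe_1$ is $0$ or $e_1$. The products $\chi e_1$ with $\chi$ even and bounded are dense in $\mathcal K$, so $Q$ is $0$ or $1$.

In all cases $S$ is trivial. ∎

## Appendix C: Proof of Theorem 1

A *train* $U$ is a finite list of spacings in $(0,\tau_*]$, identified with the corresponding product of operators on $\mathcal H$. Its length is $|U|$. The reversed train is the adjoint $U^*$.

*1. For each nonzero $v\in\mathcal H$, some train $G$ satisfies $\langle Gv,P_{\tau_*}Gv\rangle<0$.*

By Appendix B, the vectors $Gv$ span a dense subspace. Hence $\langle e,G_1v\rangle\neq0$ for some train $G_1$. As $t\to\infty$, the direction of $e^{-tA}G_1v$ tends to that of $\pm e$. Since $\Gamma(\tau_*)<0$, the expectation of $P_{\tau_*}$ in this vector is negative for large $t$. By Eq. (B2), we may replace $e^{-tA}$ by a train.

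*2. For each nonzero finite-dimensional subspace $\mathcal F\subset\mathcal H$, some train $W$ has a singular compression to $\mathcal F$.*

Choose $v\in\mathcal F\setminus\{0\}$ and $G$ as in step 1. Multiply all spacings of $G^*P_{\tau_*}G$ by $s\in[0,1]$. The compression to $\mathcal F$ is a symmetric matrix that depends continuously on $s$. It is the identity at $s=0$ and has a negative eigenvalue at $s=1$. Its lowest eigenvalue vanishes in between.

*3. For each $\varepsilon>0$, some train $U$ containing $\sigma$ satisfies $\|U\|\le\varepsilon^{|U|}$.*

In this step, $U$ always contains $\sigma$ and is therefore compact. Let $s_1\ge s_2\ge\dots$ be its singular values, and set

$$N_j(U)=s_1\cdots s_j=\|\wedge^jU\|,\qquad \gamma_j=\frac{\ln s_j}{|U|},\qquad \ell_j(U)=\gamma_1+\dots+\gamma_j. \tag{C1}$$

The norms $N_j$ are submultiplicative and at most one. Let $\beta_j=\inf_U\ell_j(U)/j$, so that $\beta_j\le\beta_1$. The choice $U=P_\sigma$ shows that $\beta_j\to-\infty$. We must prove that $\beta_1=-\infty$.

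Suppose that $\beta_1$ is finite, and let $k$ be the first index with $\beta_{k+1}<\beta_1$. Choose $\beta$ strictly between these two numbers. Let $\mathcal W$ be the nonempty set of trains with $\ell_{k+1}<(k+1)\beta$. Because $\beta_1=\dots=\beta_k$, the quantity

$$\Psi=\ell_1+\dots+\ell_k$$

is bounded below.

Every $U\in\mathcal W$ has $\gamma_1\ge\beta_1$ and $\gamma_{k+1}<\beta$. Thus, for some $j\le k$,

$$\gamma_j-\gamma_{j+1}\ge\Delta:=(\beta_1-\beta)/k. \tag{C2}$$

Let $\mathcal F$ be the span of the $j$ leading eigenvectors of $U^*U$. Take $W$ from step 2 and define

$$U_r=(U^*U)^r\,W\,(U^*U)^r.$$

Submultiplicativity gives $N_i(U_r)\le N_i(U)^{4r}$ for all $i$.

For $i=j$ we gain more. We can write

$$\wedge^j(U^*U)^r=N_j(U)^{2r}(E+Y),$$

where $E$ projects onto the line $\wedge^j\mathcal F$, $\|Y\|=(s_{j+1}/s_j)^{2r}$, and $\|E+Y\|=1$. The operator $E(\wedge^jW)E$ equals $E$ times the determinant of the compression of $W$, so it vanishes. Hence

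$$N_j(U_r)\le2\,N_j(U)^{4r}\,(s_{j+1}/s_j)^{2r}. \tag{C3}$$

Now $|U_r|=4r|U|+|W|$, and $W$ does not depend on $r$. As $r\to\infty$,

$$\limsup\ell_i(U_r)\le\ell_i(U)\ \text{ for all } i,\qquad \limsup\ell_j(U_r)\le\ell_j(U)-\Delta/2.$$

For large $r$, therefore, $U_r\in\mathcal W$ and $\Psi(U_r)\le\Psi(U)-\Delta/4$. Repeating this operation contradicts the lower bound on $\Psi$.

*4. The infinite sequence.* Choose trains $U^{(j)}$ containing $\sigma$ with $\|U^{(j)}\|\le e^{-j|U^{(j)}|}$. Apply them in the order $j=1,2,\dots$, repeating $U^{(j)}$ until its stage is at least as long as $U^{(j+1)}$.

The spacing $\sigma$ occurs infinitely often, so any initial state enters $L^2$ (Appendix A). Fix $j$. Among the first $n$ spacings, an unfinished train accounts for at most half when $n$ is large. All but a fixed number of the others belong to completed trains of index at least $j$. Thus $\|g_n\|\le Ce^{-jn/2}$ for large $n$, and Eq. (3) gives $\limsup n^{-1}\ln D_n\le-j$. Since $j$ is arbitrary, Eq. (4) follows. ∎

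## Appendix D: Negative correlations

*Class (1).* The derivative $e_1'$ is the lowest eigenfunction of $A+V''$ (Appendix B). It has no zero, so $e=e_1$ is strictly monotone.

The function $J(t)=\partial_zZ_t$ solves $\ddot J=-V''(Z_t)J$, with $J(0)=1$ and $\dot J(0)=0$. By Sturm comparison, its first zero lies in $[\pi/(2\omega_2),\pi/(2\omega_1)]$, and the next comes at least $\pi/\omega_2$ later. Hence $J(\tau)<0$ for all initial conditions when

$$\frac{\pi}{2\omega_1}<\tau<\frac{3\pi}{2\omega_2}.$$

This interval is nonempty because $\omega_2<3\omega_1$. For $z,y$ drawn independently from $f_R$ and $p$ from $\tilde f$,

$$2\Gamma(\tau)=\mathbb E\Big\{[e(z)-e(y)]\,[e(Z_\tau(z,p))-e(Z_\tau(y,p))]\Big\}<0. \tag{D1}$$

*Class (2).* Let $\Gamma_F(\tau)=\langle e_1,P_\tau e_1\rangle$ for the tilt $F$. When $F\neq0$, the trap is asymmetric and $\Gamma_F=\Gamma$.

At $F=0$, all orbits are symmetric and periodic. By Sturm comparison their frequencies are at least $\omega_1$. The odd function $e_1$ has zero average on each orbit. Fourier expansion along the orbits then gives $\Gamma_0(\tau)=\int\cos\omega\tau\,d\nu(\omega)$, with $\nu$ a probability measure on $[\omega_1,\infty)$.

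We apply a classical test for high-pass signals [18]:

$$\int_0^{\pi/\omega_1}\sin\omega_1\tau\,\cos\omega\tau\,d\tau=\frac{\omega_1\,[1+\cos(\pi\omega/\omega_1)]}{\omega_1^2-\omega^2}\le0\qquad(\omega\ge\omega_1), \tag{D2}$$

with value zero at $\omega=\omega_1$. Since $\Gamma_0$ is continuous and $\Gamma_0(0)=1$, it must be negative at some $\tau_*<\pi/\omega_1$.

The tilt changes the Schrödinger form of $A$ by the relatively bounded term $FV_0'/2+F^2/4$. Its simple eigenfunction $e_1\sqrt{f_R}$ is therefore continuous in $F$ in $L^2(dz)$ [19]. Now $\Gamma_F(\tau_*)$ is the overlap in $L^2(dz\,dp)$ of $e_1\sqrt{\rho_R}$ with its composition with the flow. The flow preserves area and is continuous in $F$. Thus $\Gamma_F(\tau_*)$ is continuous, and it stays negative for small $F$. ∎

## Appendix E: Proof of Theorem 3

We set the mass, $k_B$ and $\omega_0$ to one, and $V(0)=0$. We write

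$$a=-V'''(0)/3,\qquad \theta=T_0/T_R,\qquad \eta=T_R^{1/2},\qquad \lambda=T_R^{1/3},\qquad \epsilon=\pi/2-\tau.$$

Then $\alpha=a^2T_R$. Solving the equation of motion to second order gives

$$\bar z=p+\epsilon z+a(z^2+zp+p^2/2)+O(3), \tag{E1}$$

where $O(m)$ refers to the total order in all variables, including $\epsilon$. Inverting this relation for $p$ yields

$$\Phi(z,\bar z,\epsilon):=p^2/2-V(\bar z)=-\epsilon z\bar z-az\bar z(z+\bar z)+O(4). \tag{E2}$$

The function $\Phi$ is smooth near the origin and is $O(z^2+\bar z^2)$ for every small $\epsilon$.

From now on, $z$ and $p$ are measured in units of $\eta$. Then $f_R$ tends to the standard Gaussian and has uniform Gaussian tails. Its orthonormal polynomials $h_j$ tend to the normalized Hermite polynomials. For some $r_1>1$, the norm $\|g_1\|_{r_1}$ is bounded uniformly in $\eta$, and so are all $\|g_n\|_{r_1}$. Fix $1<r<\min(r_1,2)$.

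*1. Reduction to a matrix.* Fix $\kappa\in(0,1/2]$, suppose that $|\epsilon|\le\eta^\kappa$, and let $L=\ln(1/\eta)$. The phase-space region where $|z|>L$, $|\bar z|>L$ or $|p|>4L$ has an equilibrium weight smaller than any power of $\eta$. By Hölder's inequality, discarding it changes $P_\tau:L^{r_1}\to L^r$ by less than any power of $\eta$.

For $|z|\le L$, the map $p\mapsto\bar z$ is increasing on $[-4L,4L]$ and covers $[-L,L]$. As in Eq. (A1), the remaining kernel is

$$k(z,\bar z)=c_\eta\,\frac{\exp[-\eta^{-2}\Phi(\eta z,\eta\bar z,\epsilon)]}{b(\eta z,\eta\bar z,\epsilon)},\qquad |z|,|\bar z|\le L. \tag{E3}$$

Here $c_\eta\to1$ is a constant, and $b$ is smooth with $b(0,0,0)=1$.

The Taylor coefficients of $k/c_\eta$ in $(\eta,\epsilon)$ are polynomials in $(z,\bar z)$. The remainder of order $m$ is $O(\eta^{\kappa m}L^{Cm})$. For any prescribed $R$, we may therefore replace $k$ by a polynomial of some degree $J$ and remove the cutoff, with a total error $O(\eta^R)$.

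It follows that, for fixed $n$ and up to $O(\eta^R)$ in $L^r$, the function $g_n$ with $n\geq 2$ is a polynomial. Its coefficients $x_j$ in the basis $h_1,\dots,h_J$ are obtained from those of $g_1$ by applying the symmetric matrices $\mathsf P_{ij}=\langle h_i,P_\tau h_j\rangle$. We take $R$ and $J$ as large as needed. Since $(1+g)\ln(1+g)-g\le C\min(g^2,|g|^r)$, we have $D_n\le C(|x|^2+\eta^{rR})$. Pinsker's inequality and the equivalence of norms on polynomials give the converse bound $\sqrt{D_n}\ge c|x|-O(\eta^R)$.

Now put $\epsilon=\lambda\delta$ with $\delta$ bounded, and $(s,t)=\sqrt\lambda\,(z,\bar z)$. The exponent in Eq. (E3) becomes $-\lambda^{-3}\Phi(\lambda s,\lambda t,\lambda\delta)$. By Eq. (E2), $k/c_\eta$ is then smooth in $(s,t,\delta,\lambda)$, including at $\lambda=0$, where it equals

$$G(s,t)=\exp[\delta st+a\,st(s+t)]. \tag{E4}$$

We expand in $s$ and $t$, and use $\langle z^i,h_j\rangle=0$ for $i<j$ and $\langle z^j,h_j\rangle\to\sqrt{j!}$. This gives

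$$\mathsf P_{ij}=\lambda^{(i+j)/2}M^\lambda_{ij}(\delta),\qquad M^\lambda_{ij}\to M_{ij}=\frac{\partial_s^i\partial_t^jG(0,0)}{\sqrt{i!\,j!}}. \tag{E5}$$

The matrices $M^\lambda$ are continuous in $\delta$, and the convergence is uniform on bounded sets.

*2. Zeros of the determinants.* Define the symmetric form $B(u,v)=u(\partial_s)v(\partial_t)G(0,0)$ on polynomials in a variable $X$. The constants form a positive block of their own. In the basis $X^j/\sqrt{j!}$, $j\ge1$, the matrix of $B$ is $M$. Differentiating $G$ gives

$$\partial_\delta B(u,v)=B(u',v'),\qquad B(Xu,v)=\delta B(u,v')+2aB(u',v')+aB(u,v''). \tag{E6}$$

On polynomials of degree at most $k$, the form $B$ is positive definite for large $\delta$. Indeed, rescaling $X^j$ by $\delta^{-j/2}$ makes it diagonal and positive in the limit. Let $\delta_k$ be the largest $\delta$ at which it is not positive definite. Then $\delta_1=0$, and we show by induction that $\delta_k$ exists and increases strictly with $k$.

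At $\delta=\delta_k$, the form is positive semidefinite and singular in degree at most $k$, and positive definite in lower degree. Its null space is therefore spanned by a monic polynomial $q_k$ of degree $k$, with $q_k(0)=0$. Equation (E6) gives

$$(\partial_\delta B)(q_k,q_k)=B(q_k',q_k')>0,\qquad B(X^{k+1},q_k)=B(Xq_k,q_k)=2aB(q_k',q_k')\ne0. \tag{E7}$$

Since $B(q_k,q_k)=0$, the second relation makes $B$ indefinite in degree $k+1$. Thus $\delta_{k+1}$ exists and exceeds $\delta_k$. Rescaling $s$ and $t$ shows that $\delta_k=|a|^{2/3}d_k$.

*3. Choice of the spacings.* In the variables $y_j=\lambda^{j/2}x_j$, one spacing acts as

$$y_j\mapsto\lambda^j(M^\lambda y)_j.$$

The thermal initial state has $x_1=O(\eta)$ and $x_2\to(\theta-1)/\sqrt2$, and all its coefficients are bounded. Since $M_{12}=\sqrt2\,a$, a first spacing with $\delta=0$ produces

$$y=\lambda^2Y_0,\qquad Y_0\to(r_0,0,0,\dots),\qquad r_0=a(\theta-1)\ne0.$$

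Let $N=n-2$, and let $\delta^{(1)},\dots,\delta^{(N)}$ describe the remaining spacings. Write the successive vectors as $y=R_kY_k$, with $R_0=\lambda^2$ and $R_k=\lambda^{k+1}R_{k-1}$. The recursion becomes

$$\big(M^\lambda(\delta^{(k)})\,Y_{k-1}\big)_j=\lambda^{k+1-j}(Y_k)_j. \tag{E8}$$

We treat the first $k$ entries of $Y_k$ as unknowns $w_k\in\mathbb R^k$, and impose $w_N=0$. For $j>k$, Eq. (E8) defines the other entries. For $j\le k$, it gives a square system for the unknowns $(\delta^{(k)},w_{k-1})$, $1\le k\le N$.

As $\lambda\to0$, we have $Y_k\to(w_k,r_k,0,\dots)$, uniformly on bounded sets of the unknowns. Here $r_k$ is entry $k+1$ of $M(\delta^{(k)})(w_{k-1},r_{k-1},0,\dots)^{\mathsf T}$. The system tends to

$$M^{[k]}(\delta^{(k)})\begin{pmatrix}w_{k-1}\\ r_{k-1}\end{pmatrix}=0,\qquad 1\le k\le N, \tag{E9}$$

where $M^{[k]}$ is the leading $k\times k$ block of $M$.

We solve these equations successively. Given $r_{k-1}\ne0$, take $\delta^{(k)}=\delta_k$, and let $(w_{k-1},r_{k-1})$ be the appropriate multiple of the coefficient vector of $q_k$. The second relation in Eq. (E7) then gives $r_k\ne0$.

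The Jacobian of Eq. (E9) is block triangular. In the $k$th diagonal block, the derivatives with respect to $w_{k-1}$ span the orthogonal complement of the null vector of $M^{[k]}$. The derivative with respect to $\delta^{(k)}$ lies outside this complement, by the first relation in Eq. (E7). The solution is therefore nondegenerate. By stability of the Brouwer degree, the system (E8) has solutions that converge to it as $\lambda\to0$. These give the spacings (12).

At the end of the train, $x_1=\dots=x_N=0$. For $j>N$, Eq. (E8) gives $x_j=O(\lambda^{j/2-N-1}R_N)$. Since $R_N=\lambda^{2+N(N+3)/2}$,

$$|x|^2=O\big(\lambda^{-N-1}R_N^2\big)=O\big(\lambda^{(n-1)^2+2}\big). \tag{E10}$$

This proves Eq. (13).

*4. Equal spacings.* Take $\kappa=1/(4n)$ and $0<\tau\le\pi$.

Suppose first that $|\epsilon|>\eta^\kappa$. Since $Z_\tau=z\cos\tau+p\sin\tau+O(\eta(z^2+p^2))$, the second moment after $n$ pulses differs from its equilibrium value by

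$$\Delta_2=(\theta-1)\cos^{2(n-1)}\tau+O(\eta).$$

Hence $|\Delta_2|\ge c\eta^{1/2}$. The variational formula for the relative entropy and the Gaussian tails of $f_R$ give $D_n\ge u\Delta_2-Cu^2$ for small $|u|$. Thus $D_n\ge c\eta$, which is more than we need.

Suppose next that $|\epsilon|\le\eta^\kappa$, so that step 1 applies. Let $x$ be the initial coefficient vector, whose norm is bounded above and below. By Eq. (E1), one spacing displaces the mean position from equilibrium by $\eta a(\theta-1)+o(\eta)$. Hence $|\mathsf Px|\ge c\eta$. Applying inequality (5) to the symmetric matrix $\mathsf P$ gives $|\mathsf P^{n-1}x|\ge c\eta^{n-1}$. Therefore $D_n\ge cT_R^{n-1}$. ∎

## Appendix F: Proof of Theorem 2

A pulse at temperature $T_R/(1+\xi)$ multiplies $\tilde f$ by

$$\sqrt{1+\xi}\;e^{-\xi p^2/2}=1+\xi(1-p^2)/2+O(\xi^2),$$

where the remainder is measured in $L^2(\tilde f)$. Write $p^2/2$ as the conserved energy minus $V$. After a spacing $\sigma$, the position deviation $g\in\mathcal H$ then becomes

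$$P_\sigma g+\xi v+O(\xi^2+|\xi|\,\|g\|),\qquad v=(P_\sigma-1)V. \tag{F1}$$

The vector $v\in\mathcal H$ is nonzero because $\|P_\sigma\|<1$ on $\mathcal H$.

Fix a small $\varepsilon>0$. Let $E$ be the finite-rank spectral projection of $P_\sigma$ for eigenvalues of modulus at least $\varepsilon$. For a train $U$, let $U_i$ be the part that follows its $i$th spacing $\sigma$. Let $\mathcal C_U$ be the span of the vectors $EU_iv$, and choose $U$ so that $\dim\mathcal C_U$ is maximal.

For any train $G$, consider the longer train consisting of $\sigma$, then $G$, then $U$. Its span contains both $\mathcal C_U$ and $EUGv$. Maximality therefore gives $EUGv\in\mathcal C_U$. The vectors $Gv$ span a dense subspace by Appendix B, so $EU\mathcal H\subset\mathcal C_U$.

We can consequently choose temperature changes $\xi_i$, bounded and linear in $g$, such that

$$E\Big(Ug+\sum_i\xi_iU_iv\Big)=0.$$

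By Eq. (F1), the actual output $g^+$ of this train satisfies $\|g^+\|\le C\|g\|$ and $\|Eg^+\|\le C\|g\|^2$ for small $g$. After $r$ further spacings $\sigma$ at temperature $T_R$, its norm is at most $C\varepsilon^r\|g\|+C\|g\|^2$.

Choose $r$ large, and then restrict $g$ to a sufficiently small ball. The complete block, of length $m=|U|+r$, contracts $\|g\|$ by at least the factor $(2\varepsilon)^m$. By shrinking the ball, we also ensure that all intermediate norms and all $|\xi_i|$ are at most $\|g\|^{1/2}$, and that the temperatures stay within the prescribed neighborhood.

Construct such blocks for a sequence $\varepsilon_j\to0$. By Appendix A, repeated spacings $\sigma$ bring the initial state into the first ball. Repeat each block until the state lies in the next ball and the number of elapsed steps exceeds the length of the next block. As in step 4 of Appendix C, both $\|g_n\|$ and $|\xi_n|$ then decay faster than any exponential. The relative entropy to $\rho_R$ is at most $\|g_n\|^2+C\xi_n^2$, which proves Eq. (4). ∎
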